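# A short proof of Skalit's acyclicity theorem for Gersten complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R\to A$ be a geometrically regular homomorphism of Noetherian local rings. Skalit proved that if $A$ is Henselian, then the Gersten complex of $A$ is exact in degrees above $\dim R$. We give a direct proof. Popescu's theorem lets us deform any $K$-theory class with supports in a one-parameter family, and the additivity theorem then kills the class. One further lemma removes the Henselian hypothesis.

## 1. Introduction

For a Noetherian ring $A$, let $\mathcal M(A)$ be the category of finite $A$-modules. Let $\mathcal M^p=\mathcal M^p(A)$ be the subcategory of modules supported on primes of height at least $p$. Quillen [Qui, §7.5] constructs long exact sequences

$$
K_m(\mathcal M^{p+1})\to K_m(\mathcal M^{p})\xrightarrow{\ \rho\ }\bigoplus_{\operatorname{ht}\mathfrak P=p}K_m(k(\mathfrak P))\xrightarrow{\ \partial\ }K_{m-1}(\mathcal M^{p+1})\to K_{m-1}(\mathcal M^{p}).\tag{1}
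$$

The *Gersten complex* $\mathcal G_n(A)$ has $\bigoplus_{\operatorname{ht}\mathfrak P=p}K_{n-p}(k(\mathfrak P))$ in degree $p$, and its differential is $\rho\partial$. A homomorphism is *geometrically regular* if it is flat with geometrically regular fibres.

**Theorem.** *Let $R\to A$ be a geometrically regular homomorphism of Noetherian local rings, and let $n\ge0$.*

1. *The map $K_n(\mathcal M^{p+1}(A))\to K_n(\mathcal M^{p}(A))$ is zero for all $p\ge\dim R$.*
2. *$H^p(\mathcal G_n(A))=0$ for all $p>\dim R$.*

The rings may be singular, non-catenary or non-equidimensional, and the residue fields are arbitrary.

Part 2 follows at once from part 1. Indeed, for $p\ge\dim R$, part 1 makes $\rho$ injective and $\partial$ surjective in (1). So in each degree $p>\dim R$, both the cocycles and the coboundaries equal the image of $\rho$.

### Previous results

When $R$ is a field, the theorem is due to Quillen [Qui, §7, Thm. 5.11] for essentially smooth $A$, and to Panin [Pan03] in general. When $R$ is a discrete valuation ring, it is due to Gillet and Levine [GL] for essentially smooth $A$ (see also Bloch [Blo]), and to Skalit [Ska, Prop. 5.1] in general.

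For arbitrary $R$ and Henselian $A$, part 2 is the main theorem of Skalit [Ska, Thm. 4.5]. His proof first lifts Quillen's normalization lemma to $R$ and treats Henselizations of essentially smooth algebras. It then passes to the limit by Popescu's theorem. The transition maps are not flat, so they do not act on Gersten complexes. To get around this, the proof constructs a spectral sequence from the fibres of $R\to A$, uses Panin's theorem to identify its terms with sheaf cohomology, and applies Grothendieck's limit theorem. I know of no other proof in this generality.

Later work treats the essentially smooth case for other cohomology theories. Presentation lemmas give Nisnevich-local results [SS, DKY, Paw]. Druzhinin, Kolderup and Østvær [DKØ] use framed correspondences to prove that the Cousin complex of a motivic spectrum on any essentially smooth local scheme is exact above the dimension of the base.

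### What is new

Sections 3–5 give a complete proof of Skalit's theorem. It uses no normalization or presentation lemma, no spectral sequence, no sheaf cohomology, and no previously known case of Gersten's conjecture. Apart from textbook commutative algebra, it needs only the results (P), (Z) and (K) below, all of which Skalit's proof also uses.

The idea is to work on $A$ itself, with no reduction to the smooth case. We descend a given class to an essentially smooth $R$-algebra $S$, and deform the map $\operatorname{Spec}A\to\operatorname{Spec}S$ along one parameter $t$. This deforms the class. The exact sequence given by multiplication by $t$ shows that the class is zero.

Section 6 removes the Henselian hypothesis, a problem raised in [Ska, Rem. 4.8]. That section is not needed for Skalit's theorem. In view of [DKØ], I claim no novelty for the non-Henselian statement when $A$ is essentially smooth. I have not seen it stated for general geometrically regular maps.

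Several ideas are borrowed. The use of a relative curve with a section, followed by additivity, is Quillen's. The use of Popescu's theorem follows Panin and Skalit. Lemma 1(a) is the classical proof of rigidity of Tor by reduction to the diagonal, as in [Aus].

## 2. Results used

"Essentially smooth" means a localization of a smooth algebra.

**(P) Popescu's theorem** ([Pop]; [Sta, Tag 07GC]). If $R\to A$ is a geometrically regular homomorphism of Noetherian rings, then $A$ is a filtered colimit of smooth $R$-algebras.

**(Z) Zariski's main theorem** ([Sta, Tag 052V]). Let $(A,\mathfrak m)\to D$ be a local homomorphism, essentially of finite type, with $D/\mathfrak mD$ finite over $A/\mathfrak m$. Then $D$ is the localization of a finite $A$-algebra at a maximal ideal. If $A$ is Henselian, finite $A$-algebras are products of local rings, so $D$ is itself finite over $A$.

**(K) Continuity and additivity** ([Qui, §2 and §3, Cor. 1]). The functors $K_n$ commute with filtered colimits of exact categories. If $0\to F'\to F\to F''\to0$ is an exact sequence of exact functors, then $F_*=F'_*+F''_*$ on $K_n$.

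We also use two textbook facts repeatedly.

**(D) Dimension formula** ([Mat, Thm. 15.1]). Let $U\to V$ be a flat homomorphism of Noetherian rings, and let $P\subset V$ be a prime over $\mathfrak p$. Then $\operatorname{ht}P=\operatorname{ht}\mathfrak p+\dim V_P/\mathfrak pV_P$.

**(H) Koszul homology** ([Mat, Thm. 16.5]). Let $M\neq0$ be a finite module over a Noetherian local ring, and let $\underline t$ be a sequence in the maximal ideal. If $H_1(\underline t;M)=0$, then $\underline t$ is $M$-regular. If $\underline t$ is $M$-regular, then $H_i(\underline t;M)=0$ for all $i>0$.

By convention, every sequence is regular on the zero module.

## 3. Descending a class

Let $\mathfrak m$ be the maximal ideal of $A$ and put $L=A/\mathfrak m$. Localizing $R$ can only lower its dimension, so we may assume that $R\to A$ is local. Apply (P) and localize at the preimages of $\mathfrak m$. This gives a directed system

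$$A=\varinjlim S_\lambda$$

of essentially smooth local $R$-algebras and local homomorphisms.

Let $S$ be any one of the $S_\lambda$. Let $B$ be the localization of $A\otimes_RS$ at the preimage of $\mathfrak m$ under the multiplication map to $A$, and let $\varepsilon\colon B\to A$ be the induced map. Then:

- $S\to B$ is flat and local, and its composite with $\varepsilon$ is the given map $S\to A$;
- $A\to B$ is essentially smooth, and its composite with $\varepsilon$ is the identity.

So $\bar B=B/\mathfrak mB$ is a regular local ring with residue field $L$. Since $B=A\oplus\ker\varepsilon$, the maximal ideal of $\bar B$ is $\ker\varepsilon/\mathfrak m\ker\varepsilon$.

Call $t_1,\dots,t_N\in\ker\varepsilon$ *coordinates* if they lift a regular system of parameters of $\bar B$. Coordinates generate $\ker\varepsilon$, by Nakayama's lemma. Their differentials form a basis of $\Omega_{B/A}\otimes_BL$. By the Jacobian criterion, $T_i\mapsto t_i$ therefore makes $B$ a localization of an étale $A[T_1,\dots,T_N]$-algebra. In particular, coordinates form a $B$-regular sequence.

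Call a finite $S$-module $M$ *transverse* if $\operatorname{Tor}_1^S(M,A)=0$.

**Lemma 1.**

(a) *If $M$ is transverse, then any coordinates form a regular sequence on $M\otimes_SB$, and $\operatorname{Tor}_i^S(M,A)=0$ for all $i>0$.*

(b) *A bounded complex $M_\bullet$ of transverse modules is exact if and only if $M_\bullet\otimes_SA$ is exact.*

*Proof.* (a) The ring $B$ is flat over $S$, and the Koszul complex on the coordinates resolves $A$ over $B$. Hence

$$\operatorname{Tor}_i^S(M,A)=\operatorname{Tor}_i^B(M\otimes_SB,A)=H_i(t_1,\dots,t_N;M\otimes_SB).$$

Now apply (H).

(b) By (a), $M_\bullet\otimes_SA$ computes the derived tensor product. So it is exact if $M_\bullet$ is. If $M_\bullet$ is not exact, let $i$ be least with $H_i(M_\bullet)\ne0$. Then $H_i(M_\bullet\otimes_SA)=H_i(M_\bullet)\otimes_SA$. This is nonzero by Nakayama's lemma, because $S\to A$ is local. ∎

In the next lemma, $S_\lambda$ runs over $S$ and the later members of the system.

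**Lemma 2.**

(a) *For every finite $S$-module $M$, the $S_\lambda$-module $M\otimes_SS_\lambda$ is transverse for all large $\lambda$. If $M$ is transverse, this holds for all $\lambda$.*

(b) *Let $J\subset S$ be an ideal, and let $\mathcal E_\lambda$ be the exact category of transverse $S_\lambda$-modules killed by $J$. Base change induces an isomorphism*
$$\varinjlim K_n(\mathcal E_\lambda)\cong K_n(\mathcal M(A/JA)).$$

*Proof.* (a) Write $M=\operatorname{coker}(u\colon S^b\to S^a)$. Put $Z_\lambda=\ker(u\otimes S_\lambda)$ and $Z=\ker(u\otimes A)=\varinjlim Z_\lambda$. Then $\operatorname{Tor}_1^{S_\lambda}(M\otimes_SS_\lambda,A)$ is the quotient of $Z$ by the $A$-span of the image of $Z_\lambda$. These spans increase with $\lambda$ and exhaust the finite $A$-module $Z$. Both assertions follow.

(b) The category $\mathcal E_\lambda$ is closed under extensions in $\mathcal M(S_\lambda/JS_\lambda)$, which gives its exact structure. By (a) and Lemma 1(b), the base change functors $\mathcal E_\lambda\to\mathcal E_\mu\to\mathcal M(A/JA)$ are defined and exact.

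Finitely presented modules over $A/JA=\varinjlim S_\lambda/JS_\lambda$ descend to a finite stage, as do their homomorphisms and equalities between homomorphisms. Together with (a), this shows that $\varinjlim\mathcal E_\lambda\to\mathcal M(A/JA)$ is an equivalence. A short exact sequence in $\mathcal M(A/JA)$ descends to a complex in some $\mathcal E_\lambda$, and that complex is exact by Lemma 1(b). So we have an equivalence of exact categories, and (K) applies. ∎

## 4. Deforming along one parameter

Given coordinates $t_1,\dots,t_N$ with $N\ge1$, put

$$C=B/(t_1,\dots,t_{N-1}),\qquad t=t_N,\qquad M_C=M\otimes_SC .$$

The maps $A\to C$ and $S\to C$ come from the two factors of $A\otimes_RS$. Thus $S\to C$ is a one-parameter deformation of $S\to A$.

The local ring $C$ is a localization of an étale $A[T]$-algebra, with $T\mapsto t$. Consequently:

- $t$ is a nonzerodivisor, and $C/tC=A$;
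- $A\to C$ is flat with fibres of dimension at most $1$, and $C/\mathfrak mC$ is a discrete valuation ring with residue field $L$;
- $R\to C$ is flat with regular fibres.

If $M$ is transverse, Lemma 1(a) gives a natural exact sequence of $C$-modules

$$0\longrightarrow M_C\xrightarrow{\ t\ }M_C\longrightarrow M\otimes_SA\longrightarrow0.\tag{2}$$

It also gives $\operatorname{Tor}_1^S(M,C)=H_1(t_1,\dots,t_{N-1};M\otimes_SB)=0$. So $M\mapsto M_C$ is an exact functor on transverse modules.

The next lemma chooses the direction of the deformation. The one after it shows that the deformation lowers codimension by at most one.

**Lemma 3.** *Let $f\in\mathfrak m_S\setminus\mathfrak m_RS$. Then $N\ge1$, and the coordinates can be chosen so that $f$ is nonzero in $C/\mathfrak mC$.*

*Proof.* The ring $\bar B$ is a localization of $L\otimes_{R/\mathfrak m_R}S/\mathfrak m_RS$. So $S/\mathfrak m_RS\to\bar B$ is flat and local, hence injective. Thus $f$ is a nonzero nonunit of $\bar B$, and $N=\dim\bar B\ge1$.

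Suppose $N\ge2$. The minimal primes of $f\bar B$ have height one. By prime avoidance, the maximal ideal of $\bar B$ contains an element $x$ lying neither in its square nor in any of these primes. Then $\bar B/x\bar B$ is regular of dimension $N-1$. Moreover $f\notin x\bar B$, since otherwise the height-one prime $x\bar B$ would be minimal over $f$.

Repeating this, we get a regular system of parameters $x_1,\dots,x_N$ of $\bar B$ with $f\notin(x_1,\dots,x_{N-1})$. Lift it to coordinates. ∎

**Lemma 4.** *Let $\mathfrak P\subset A$ be a prime lying over $\mathfrak p\subset R$. Let $\mathfrak j\subset S$ be an ideal such that $\mathfrak jA=\mathfrak P$, $\mathfrak pS\subset\mathfrak j$, and $S/\mathfrak j$ is transverse. Then $P=\mathfrak jC$ is prime, and*
$$\operatorname{ht}(P\cap A)\ge\operatorname{ht}\mathfrak P-1 .$$

*Proof.* By (2), $t$ is a nonzerodivisor in the local ring $C/P$, and the quotient by $t$ is the domain $A/\mathfrak P$. By Krull's intersection theorem, every nonzero element of $C/P$ is a power of $t$ times an element not divisible by $t$. Hence $C/P$ is a domain.

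Consider the prime $Q=P+tC$. We have $\operatorname{ht}(Q/P)=1$ by the principal ideal theorem. We also have $\operatorname{ht}Q=\operatorname{ht}\mathfrak P+1$, because $C_Q/tC_Q=A_{\mathfrak P}$ and $t$ is a nonzerodivisor.

Both $P$ and $Q$ lie over $\mathfrak p$, since $\mathfrak p\subset P\cap R\subset Q\cap R=\mathfrak p$. The local ring $C_Q/\mathfrak pC_Q$ is regular, hence a catenary domain. So the heights of $P$ and $Q$ in this ring differ by exactly one. Now (D) for $R\to C$ gives

$$\operatorname{ht}P=\operatorname{ht}Q-1=\operatorname{ht}\mathfrak P .$$

Finally, (D) for $A\to C$ gives $\operatorname{ht}P\le\operatorname{ht}(P\cap A)+1$. ∎

## 5. Proof of Skalit's theorem

Let $p\ge\dim R$ and $\alpha\in K_n(\mathcal M^{p+1}(A))$. We must show that $\alpha$ maps to zero in $K_n(\mathcal M^p(A))$. We may assume $\mathcal M^{p+1}(A)\ne0$. Only Step 3 uses the Henselian hypothesis.

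**Step 1: descend.** Every module in $\mathcal M^{p+1}(A)$ is killed by a product of primes of height greater than $p$. By (K), $\alpha$ therefore comes from $K_n(\mathcal M(A/I))$ for some ideal

$$I=\mathfrak P_1\cdots\mathfrak P_r,\qquad r\geq1,\quad \operatorname{ht}\mathfrak P_i>p,$$

where repetitions are allowed. The ideal $\mathfrak m_RA$ is prime, since $A/\mathfrak m_RA$ is a regular local ring. By (D), its height is $\dim R\le p$. So it contains no $\mathfrak P_i$, and $I\not\subset\mathfrak m_RA$.

Choose $S$ so that finite generating sets of all the $\mathfrak P_i$ lift to $S$. Let $J_i\subset S$ be generated by $\mathfrak P_i\cap R$ and the lifted generators of $\mathfrak P_i$. Put $J=J_1\cdots J_r$, so that $J_iA=\mathfrak P_i$ and $JA=I$.

Now replace $S$ by a later $S_\lambda$, and the $J_i$ by their extensions. By Lemma 2, we can arrange that:

- each $S/J_i$ is transverse;
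- $\alpha$ comes from $K_n(\mathcal E)$ under $M\mapsto M\otimes_SA$, where $\mathcal E$ is the category of transverse $S$-modules killed by $J$.

It remains to show that the functor

$$F\colon\mathcal E\to\mathcal M^p(A),\qquad M\mapsto M\otimes_SA,$$

is zero on $K_n$.

**Step 2: deform.** Since $I\not\subset\mathfrak m_RA$, there is an $f\in J\setminus\mathfrak m_RS$. It is a nonunit because $I\ne A$. Choose $C$ for this $f$ by Lemma 3, and put $D=C/JC$. For $M\in\mathcal E$, the module $M_C$ is a finite $D$-module. The local ring $D$ has two properties.

(i) *$D/\mathfrak mD$ is finite over $L$.* Indeed, it is the quotient of the discrete valuation ring $C/\mathfrak mC$, whose residue field is $L$, by a nonzero ideal.

(ii) *$D$ is killed by an ideal $\mathfrak a\subset A$ of height at least $p$.* Indeed, take $\mathfrak a=\prod_i(J_iC\cap A)$ and apply Lemma 4 to each factor.

**Step 3: apply additivity.** Suppose $A$ is Henselian. By (i) and (Z), $D$ is finite over $A$. By (ii), every finite $D$-module then belongs to $\mathcal M^p(A)$. So $G(M)=M_C$ defines an exact functor $\mathcal E\to\mathcal M^p(A)$, and (2) is an exact sequence of exact functors

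$$0\to G\to G\to F\to0 .$$

By (K), $F_*=G_*-G_*=0$. This proves the theorem for Henselian $A$. ∎

## 6. Removing the Henselian hypothesis

In general $D$ is only a localization of a finite $A$-algebra, and we replace additivity by a homotopy. Making a family finite over an affine line in order to compare two of its fibres is a familiar device; compare [Pan22, §3]. We use two more theorems of Quillen, for a Noetherian ring $U$.

- *Resolution* [Qui, §4, Thm. 3]. If a full subcategory $\mathcal H\subset\mathcal M(U)$ contains the finite free modules and is closed under extensions and submodules, then $K_n(\mathcal H)\to K_n(\mathcal M(U))$ is an isomorphism.
- *Homotopy invariance* [Qui, §6, Thm. 8]. The functor $M\mapsto M[x]$ induces an isomorphism $K_n(\mathcal M(U))\to K_n(\mathcal M(U[x]))$.

**Lemma 5.** *Let $A'$ be a Noetherian local ring, and let $D$ be the localization of a finite $A'$-algebra at a maximal ideal. Let $t\in\mathfrak m_D$ be such that $A'\to D/tD$ is surjective. Let $\mathcal T$ be the exact category of finite $D$-modules on which $t$ is injective. Then the exact functor*
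$$\mathcal T\to\mathcal M(A'),\qquad V\mapsto V/tV,$$
*is zero on all $K_n$.*

*Proof.* Write $D=E_{\mathfrak n}$, with $E$ finite over $A'$ and hence semilocal. Let $\mathfrak b$ be the kernel of the surjection $E\to D/tD$. Then $\mathfrak bD=tD$, and $\mathfrak n$ is the only maximal ideal containing $\mathfrak b$. So $\mathfrak b$ is locally generated by one element. Since $E$ is semilocal, $\mathfrak b=uE$ for some $u$.

For $s\in E\setminus\mathfrak n$, let $\mathcal T_s$ be the exact category of finite $E_s$-modules on which $u$ is injective. Finite modules, maps and exactness all spread out from $D$ to some $E_s$. Hence $\mathcal T=\varinjlim\mathcal T_s$ as exact categories. Also $E_s/uE_s=D/tD$, because $s$ is a unit modulo $u$. By (K), it suffices to show that $V\mapsto V/uV$ is zero on $K_n(\mathcal T_s)$ for a cofinal set of $s$.

Fix $s$. Since $(s,u)=E$, the element $u$ is a unit modulo $s$. Units of $E/sE$ lift to the semilocal ring $E$. So after multiplying $u$ by a unit, we may assume $1-u\in sE$. Replace $s$ by its multiple $1-u$, which is not in $\mathfrak n$.

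Now $x\mapsto1/s$ makes $E_s$ a finite $A'[x]$-algebra, in which $x$ is a unit and $x-1=u/s$. Let $\mathcal H$ be the category of finite $A'[x]$-modules on which both $x$ and $x-1$ are injective. Restriction of scalars is an exact functor $\mathcal T_s\to\mathcal H$. Consider the exact functors

$$e_0,e_1\colon\mathcal H\to\mathcal M(A'),\qquad e_i(V)=V/(x-i)V .$$

Both are left inverse to $M\mapsto M[x]$. That functor induces an isomorphism $K_n(\mathcal M(A'))\to K_n(\mathcal H)$, by resolution and homotopy invariance. So $e_0$ and $e_1$ agree on $K_n(\mathcal H)$. For $V\in\mathcal T_s$, we have $e_1(V)=V/uV$ and $e_0(V)=0$. The lemma follows. ∎

*Proof of the theorem in general.* Keep Steps 1 and 2 of Section 5, and put $A'=A/\mathfrak a$. We have $D/tD=A/I$, so by (i) and (Z) the hypotheses of Lemma 5 hold. By (2) and (ii), $F$ is the composite

$$\mathcal E\xrightarrow{\ M\mapsto M_C\ }\mathcal T\xrightarrow{\ V\mapsto V/tV\ }\mathcal M(A')\subset\mathcal M^p(A).$$

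So $F_*=0$ by Lemma 5. ∎

A regular local ring containing a field is geometrically regular over its prime field. The case $\dim R=0$ therefore reproves the theorem of Quillen and Panin. In general, since $\operatorname{CH}^p(A)=H^p(\mathcal G_p(A))$, the theorem gives $\operatorname{CH}^p(A)=0$ for all $p>\dim R$, with no Henselian hypothesis.
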